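# Unique Determination of Anisotropic Elastic Scatterers From One Incident Plane Wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single plane wave illuminates finitely many homogeneous anisotropic bodies in an isotropic background, in two or three dimensions. We prove that the near field over any frequency interval determines the number, positions and shapes of the bodies. The interfaces may be arbitrary disjoint $C^{1,\alpha}$ surfaces if the materials are ordered by density and stiffness. For analytic interfaces it suffices that the impedance matrices of the materials have invertible differences. No convexity, smallness or visibility is assumed. We also prove that one pressure wave determines the density and the full stiffness tensor of a scatterer of unknown shape made of one material, provided the material lies outside an explicit algebraic set.

**Keywords:** Linear elasticity, anisotropic media, inverse scattering, fixed incident direction, global uniqueness, analytic wave front set.

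## 1 Introduction

In nondestructive testing and seismic imaging, it is often much easier to vary the frequency of a source than its position. This leads to the problem of identifying a scatterer from one incident direction and a band of frequencies. Bao, Hu, Sun and Yin [1] posed this problem for multiple penetrable anisotropic bodies, as their problem (IP). They derived the shape derivative and reconstructed two bodies numerically from a single direction, but did not address whether the data determine the bodies.

Earlier uniqueness results with one incident wave concern more special situations. Isakov treated impenetrable acoustic obstacles [10], and a discontinuity surface of the sound speed which is a graph in a half-space [9]. For penetrable bodies and scalar waves, there are results on convex inclusions [14], convex polygons [2] and the distance to an inclusion [7]. One frequency is not enough, even for convex analytic acoustic inclusions with known parameters, as Wu and Yang recently showed [17]. For smooth potentials, the fixed angle theorem of Rakesh and Salo [15] uses two opposite directions.

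For fully anisotropic elasticity, Lassas, Ma, Oksanen, Salo and Zhai [12] solved the linearized problem with nine incident waves. The nonlinear results [3, 8] use a Dirichlet-to-Neumann map, and hence infinitely many experiments.

We prove two global uniqueness theorems for the nonlinear problem with one plane wave. Theorem 2.2 determines all interfaces under a contrast condition, which the materials of the reconstructions in [1] satisfy. It covers bodies hidden behind or inside other bodies. The proof examines the first instant at which the wave reaches the region where two candidate media differ. By then the wave may have been refracted and diffracted many times, so no ray expansion is available. We show that it nevertheless arrives at normal incidence, in a microlocal sense, and that its reflection distinguishes the two media. The first step is a quantitative form of Kashiwara's watermelon theorem [6, Section 9.6]. The use of large real Laplace parameters follows Ikehata's enclosure method [7].

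Theorem 3.1 determines an unknown generic material, which has 22 constants in three dimensions. The competing material and both shapes are arbitrary. The proof uses the Galois group of the Stroh eigenvalue problem [16]. Algebraic geometry was applied to other elastic inverse problems in [5, 8].

Some questions remain open. We do not treat interfaces with corners, or non-analytic interfaces between materials that are not ordered. We also do not determine several unrelated unknown materials at once.

Section 2 is devoted to the interfaces, with the proofs of two key lemmas postponed to Sections 2.4 and 2.5. Section 3 deals with the material constants.

## 2 Uniqueness for multiple anisotropic obstacles

### 2.1 Mathematical formulations

Let $N\in\{2,3\}$. A *material* $m=(\rho,\mathcal C)$ consists of a constant $\rho>0$ and a constant real tensor with $C_{ijkl}=C_{klij}=C_{jikl}$ which is positive definite on symmetric matrices. The background $m_0=(\rho_0,\mathcal C_0)$ is isotropic, with Lamé constants $\lambda,\mu$. We write
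$$
\mathcal C[\xi,\eta]_{ik}=\sum_{j,l}C_{ijkl}\xi_j\eta_l,\qquad Z_m(\nu)=\big(\rho\,\mathcal C[\nu,\nu]\big)^{1/2},\quad \nu\in\mathbb S^{N-1}.
$$
The positive definite matrix $Z_m(\nu)$ is the impedance at normal incidence. Our standing assumptions are as follows.

**(A1)** A *medium* has finitely many pairwise disjoint *interfaces*. They are compact connected $C^{1,\alpha}$ hypersurfaces without boundary in the ball $B_R$, where $0<\alpha<1$. Each component of their complement is filled with one material, the unbounded one with $m_0$. The materials on the two sides of an interface differ.

**(A2)** The incident wave is
$$
u^{in}=c_p\,d\,e^{ik_px\cdot d}+c_s\,d^\perp e^{ik_sx\cdot d},\qquad k_p=\omega/v_p,\quad k_s=\omega/v_s,
$$
where $v_p^2=(\lambda+2\mu)/\rho_0$ and $v_s^2=\mu/\rho_0$. The orthogonal unit vectors $d,d^\perp$ and the pair $(c_p,c_s)\ne(0,0)$ are fixed.

**(A3)** The *data* are the values $u(x;\omega)$ for $x$ in a fixed nonempty open subset of $\Gamma_R=\partial B_R$ and $\omega$ in a fixed open interval of $(0,\infty)$.

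Here $u\in H^1_{loc}$ solves
$$
\nabla\cdot(\mathcal C:\nabla u)+\omega^2\rho u=0\quad\text{in }\mathbb R^N, \tag{2.1}
$$
and $u-u^{in}$ satisfies the Kupradze radiation condition.

**Definition 2.1.** Two materials $m,m'$ are *mismatched* if $Z_m(\nu)-Z_{m'}(\nu)$ is invertible for every $\nu$. They are *ordered* if, after a possible interchange, $\rho\ge\rho'$ and $\mathcal C\ge\mathcal C'$ on symmetric matrices, and either $\rho>\rho'$ or $\mathcal C-\mathcal C'$ is positive definite.

Ordered materials are mismatched, because the matrix square root is strictly monotone.

**Theorem 2.2.** *Let two media have the same data. Assume one of the following.*

*(a) Any two distinct materials occurring in these media are ordered.*

*(b) Any two distinct materials occurring in these media are mismatched, and all interfaces are real analytic.*

*Then the media coincide.*

**Remark 2.3.** Some contrast condition is necessary. If $e\perp d$, $\rho=\rho_0$ and $\mathcal C=\mathcal C_0+e\otimes e\otimes e\otimes e$, then $u^{in}$ solves (2.1) for an inclusion of any shape.

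In the reconstructions of [1, Section 4.2] one has $\rho=2400>\rho_0=2000$. In units of $10^{10}$ Pa, the leading principal minors of the Voigt matrix of $\mathcal C-\mathcal C_0$ are approximately $4.2$, $24.4$ and $521$. Thus (a) applies.

### 2.2 Time-domain formulation and arrival times

We work with the wave equation
$$
\rho\,\partial_t^2U=\nabla\cdot(\mathcal C:\nabla U) \tag{2.2}
$$
and the Laplace transform $\hat U(\tau)=\int e^{-\tau t}U(t)\,dt$. The *slownesses* of a material in the direction $\nu$ are the positive roots $s$ of $\det(s^2\mathcal C[\nu,\nu]-\rho I)=0$. Fix $0<s_-<s_+$ bounding all slownesses of the finitely many materials under consideration. We take $s_-$ so small that the energy inequality gives propagation speed at most $1/s_-$ in every medium made of them.

Two standard facts will be used repeatedly.

**(F1)** Weak solutions of (2.1), for any complex $\omega$, have the unique continuation property on connected open sets. Indeed, they are analytic off the interfaces. A solution vanishing on one side of an interface solves the constant coefficient system of the other side in a full neighbourhood, so it vanishes there too.

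**(F2)** Let $h$ be a continuous Hilbert space valued function of polynomial growth which vanishes for $t\ll0$. If $\hat h(\tau)=O(e^{-\eta\tau})$ as $\tau\to+\infty$, then $h=0$ for $t<\eta$.

Fix $0\ne\psi\in C_c^\infty(\mathbb R)$. For the medium $j=1,2$, let $U_j$ solve (2.2) with
$$
U_j=c_p\,d\,\psi(t-x\cdot d/v_p)+c_s\,d^\perp\psi(t-x\cdot d/v_s)\quad\text{for }t\ll0.
$$
The scattered part has a source in $C_c^\infty(\mathbb R;H^{-1})$. Hence $U_j$ is smooth in $t$ with values in $H^1_{loc}$, and has polynomial growth there.

Consider the open set of points near which the two media coincide almost everywhere. Let $K$ be its unbounded component.

**Lemma 2.4.** *If the data agree, then $u_1(\cdot;i\tau)=u_2(\cdot;i\tau)$ in $K$ for all $\tau>0$, and $U_1=U_2$ in $\mathbb R\times K$.*

*Proof.* Let $\Pi_\omega$ be the outgoing Green's tensor of the background. The scattering problem is equivalent to $(I-\mathcal K_\omega)u=u^{in}$ in $H^1(B_R)$, where
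$$
\mathcal K_\omega u=\Pi_\omega*\big(\nabla\cdot((\mathcal C-\mathcal C_0):\nabla u)+\omega^2(\rho-\rho_0)u\big).
$$
This operator is holomorphic in $\omega\in\mathbb C\setminus i(-\infty,0]$, and $\mathcal K_\omega-\mathcal K_i$ is compact. For $\operatorname{Im}\omega>0$, Korn's inequality and the Lax–Milgram lemma on $\mathbb R^N$ show that $I-\mathcal K_\omega$ is invertible. It is therefore always Fredholm of index zero. For $\omega>0$ it is injective by the elastic Rellich lemma [1, Section 2] and (F1). Thus $u$ is holomorphic near $\{\operatorname{Im}\omega>0\}\cup(0,\infty)$.

By analyticity in $x$ and $\omega$, we obtain $u_1=u_2$ on $\Gamma_R$ at $\omega=i\tau$. Uniqueness for the exterior Dirichlet problem and (F1) extend this equality to $K$. Finally, $\hat U_j(\tau)=\hat\psi(\tau)u_j(\cdot;i\tau)$. ∎

Let $v$ solve (2.2) for a single material in $(-\infty,t_1)\times O$, where $O$ is open and $t_1\le\infty$. Suppose that $v=0$ for $t\ll0$. Its *arrival time* is the lower semicontinuous function
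$$
T(x)=\inf\big(\{t:(t,x)\in\operatorname{supp}v\}\cup\{t_1\}\big).
$$
We call $q$ a *subgradient* of $T$ at $x$ if $q=\nabla\varphi(x)$ for a $C^2$ function $\varphi$ such that $T-\varphi$ has a finite local minimum at $x$. The analytic wave front set is denoted by $WF_A$.

**Lemma 2.5.** *If $T(x)<t_1$ and $q$ is a subgradient at $x$, then*
$$
(T(x),x;1,-q)\in WF_A(v),\qquad s_-\le|q|\le s_+ .
$$
*On each convex open subset of $O$, the function $T$ is either identically $+\infty$ or $s_+$-Lipschitz.*

*Proof.* Conormals of the support belong to $WF_A$ [6, Theorem 8.5.6]. Each component of $v$ is annihilated by the determinant of the system, so $WF_A(v)$ lies in the characteristic set [6, Theorem 8.6.1]. This proves the first assertion. Where $T=t_1<\infty$, the only possible subgradient is zero. A lower semicontinuous function $T\not\equiv+\infty$ on a convex open set is $s_+$-Lipschitz if all its subgradients have norm at most $s_+$ [4, Chapter 1, Theorem 7.3]. ∎

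We also need an estimate of Agmon type.

**Lemma 2.6.** *There are $0<\kappa<s_-/2$ and $C>0$ with the following property. Let $(\rho,\mathcal C)$ be measurable with values among the given materials, and let*
$$
\nabla\cdot(\mathcal C:\nabla W)-\rho W=\nabla\cdot G+F\quad\text{in }B_r,\qquad r\ge1 .
$$
*Then*
$$
\|e^{-\kappa|Y|}W\|_{H^1(B_{r/2})}\le C\|e^{-\kappa|Y|}(F,G)\|_{L^2(B_r)}+C\|e^{-\kappa|Y|}W\|_{L^2(B_r\setminus B_{r/2})}.
$$
*On $\mathbb R^N$ the last term may be omitted for solutions in $X_\kappa=\{W:e^{-\kappa|Y|}W\in H^1\}$. In particular, such solutions are unique.*

*Proof.* Let $g$ be real, Lipschitz and compactly supported in $B_r$. Testing with $g^2\overline W$ and applying Korn's inequality to $gW$ gives
$$
\|gW\|_{H^1}\le C\big(\|g(F,G)\|_{L^2}+\||\nabla g|W\|_{L^2}\big).
$$
Take $g$ to be $e^{-\kappa|Y|}$ times a cutoff, and absorb the term containing $\kappa$. For the last assertions let $r\to\infty$. ∎

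A *free wave* in a ball $B$ is a smooth solution of (2.2) on $\mathbb R\times B$ for a single material, which vanishes for $t\ll0$ and is bounded by a polynomial in $t$. The next two lemmas are proved in Sections 2.4 and 2.5. We write $x=(x',x_N)$.

**Lemma 2.7 (normal incidence).** *Let $v$ be a free wave near $0$. Suppose that $T(0)=0$ and $T(x)\ge-o(|x|)$ as $x\to0$ in the hyperplane $\nu^\perp$. If $(0,0;\sigma,\xi)\in WF_A(v)$, then $\xi\in\mathbb R\nu$.*

**Lemma 2.8 (reflection).** *Let $a,b_1,b_2$ be materials such that $Z_{b_1}(e_N)-Z_{b_2}(e_N)$ is invertible. For all sufficiently small $\delta>0$, the following conditions cannot hold together in any ball $B$ centred at $0$.*

*(i) $S=\{x_N\ge f(x')\}$, where $f\in C^{1,\alpha}$, $f(0)=0$ and $|\nabla f|\le\delta$.*

*(ii) $v$ is a free wave of the material $a$, with $T(0)=0$ and $T(x)\ge-\delta|x|$ on $S$.*

*(iii) For $j=1,2$, the function $U_j$ solves (2.2) with material $b_j$ in $S$ and $a$ outside $S$. It has polynomial growth in $H^1(B)$, and $U_j=v$ for $t<-\delta|x|$.*

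*(iv) $U_1=U_2$ outside $S$.*

### 2.3 Proof of Theorem 2.2

**Step 1. The first contact.** Suppose that the compact set $S=\mathbb R^N\setminus K$ is nonempty. Its boundary lies in the union of the interfaces. Every neighbourhood of a point of $\partial S$ contains an open set on which the media differ. Hence $S$ is the closure of its interior.

By (F1), $U_1$ cannot vanish on $S$ for all time. After a time translation,
$$
\sup\{t:\ U_1=U_2=0\text{ a.e. on }(-\infty,t)\times S\}=0 .
$$
Let $E$ be the set of $y$ such that $(0,y)$ lies in the support of $1_SU_1$ or of $1_SU_2$. This set is compact and nonempty, and $E\subset\partial S$ by finite speed of propagation.

**Step 2. Local geometry.** Fix $y\in E$ and take it as the origin. Let $\Gamma_j$ be the interface of medium $j$ through $0$. If only one medium has such an interface, let both symbols denote that surface.

Label the local sides $D_j^\pm$ of $\Gamma_j$ so that the media can agree only on
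$$
O^-=D_1^-\cap D_2^-\qquad\text{and}\qquad O^+=D_1^+\cap D_2^+ .
$$
This is possible because the two sides of an interface carry different materials. Let $\nu_j$ be the unit normal of $\Gamma_j$ at $0$ pointing into $D_j^+$.

If $\nu_1\ne-\nu_2$, choose $e_N$ along $\nu_1+\nu_2$. In a small box, $\Gamma_j$ is then the graph of a function $f_j$, and
$$
O^-=\{x_N<\min(f_1,f_2)\},\qquad O^+=\{x_N>\max(f_1,f_2)\}.
$$
Each of these connected sets is contained in $K$ or disjoint from it. Up to interchanging the signs, there are three cases.

* **(I)** $\nu_1=-\nu_2$.
* **(II)** $\nu_1\ne-\nu_2$, and $K$ coincides with $O^-$ in the box.
* **(III)** $\nu_1\ne-\nu_2$, and $K$ contains both $O^-$ and $O^+$. In this case both media have an interface through $0$.

**Step 3. Case (I) is impossible.** Here $K\cap B_r$ lies in a slab $|x\cdot\nu_1|\le o(r)$. Each point of $K\cap B_r\cap D_1^\pm$ is joined to the interior of $S$ by a segment in $D_1^\pm$ of length $o(r)$. Lemma 2.5, applied to $U_1$ in $D_1^\pm$, gives $U_1=U_2=0$ in $B_r$ for $t<-o(r)$. By finite speed both waves vanish near $(0,0)$, contrary to $0\in E$.

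**Step 4. Case (II) is impossible.** Let $a$ be the material in $O^-$. For $t\le0$, the function $U=U_1=U_2$ vanishes on $S$. It therefore solves the system of the material $a$ in the whole box, and is smooth there. By Lemma 2.5 it vanishes for $t<-s_+|x|$.

For small $\eta>0$, cut off its Cauchy data at $t=-\eta$ away from $0$, and evolve them in the homogeneous material $a$. These data vanish near $0$, so the solution extends by zero to earlier times there. We obtain a free wave $v$ in a small ball, with $v=U_1=U_2$ for $t\le0$.

Its arrival time satisfies $T\ge0$ on $S$. Moreover $T(0)=0$, since otherwise both $U_j$ would vanish near $(0,0)$ by finite speed. Near $0$ both surfaces $\Gamma_j$ lie in $S$, and $T$ is Lipschitz. Thus Lemma 2.7 applies with $\nu_1$ and with $\nu_2$.

If $\nu_1\ne\nu_2$, every covector of $WF_A(v)$ over $(0,0)$ has $\xi=0$. Such covectors are not characteristic, so $v$ is analytic near $(0,0)$. Since $v=0$ on $S$ for $t<0$, it vanishes near $(0,0)$, a contradiction. Hence $\nu_1=\nu_2=e_N$.

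Fix $\delta<s_-$ small enough for Lemma 2.8, for all triples of our materials with $b_1\ne b_2$. The set $WF_A(v)$ is closed. By Lemmas 2.5 and 2.7, the subgradients $q$ of $T$ near $0$ therefore satisfy $|q'|\le\delta/4$ and $|q_N|\le s_+$. The Lipschitz criterion used in Lemma 2.5, applied after a linear change of variables, gives
$$
|T(x)-T(\tilde x)|\le\tfrac\delta2|x'-\tilde x'|+2s_+|x_N-\tilde x_N| .
$$
Since $\nabla f_j(0)=0$, there is $r>0$ such that $T$ is $\delta$-Lipschitz on $\partial S\cap\overline B_r$, and $|\nabla f_j|\le\delta$ there.

Call a point of $\partial S\cap B_r$ *good* if $f_1\ne f_2$ at that point, or if $f_1=f_2$ near it. Good points are dense. Near a good point, $\partial S$ is a $C^{1,\alpha}$ graph and the two media have constant materials $b_1,b_2$ above it. These differ, because the point is not in $K$.

Choose a good point $x_*$ so close to $0$ that $t_*=T(x_*)<\delta(r-|x_*|)$. Consider the minimum of $T(x)+\delta|x-x_*|$ on $S\cap\overline B_r$. It is not attained on $\partial B_r$, by the choice of $x_*$. It is not attained in the interior of $S$, since there it would produce a subgradient of norm $\delta<s_-$. So it is attained on $\partial S$, and
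$$
T(x)\ge t_*-\delta|x-x_*|\quad\text{on }S\cap B_r .
$$

The difference $U_j-v$ vanishes for $t\le0$. It solves the equation of medium $j$ with a source supported in $\operatorname{supp}v\cap(\mathbb R\times S)$. The cone $\{0\le t<t_*-\delta|x-x_*|\}$ lies over $B_r$, has spacelike boundary and contains no source. Hence $U_j=v$ for $t<t_*-\delta|x-x_*|$. This contradicts Lemma 2.8 at $(t_*,x_*)$.

**Step 5. Case (III) under assumption (b).** The closed hypersurface $\Gamma_1$ separates $\mathbb R^N$, and the connected set $K$ meets both sides. Thus $K$ meets $\Gamma_1$, and an interface of the second medium shares an open piece with $\Gamma_1$. By analyticity that interface equals $\Gamma_1$. It passes through $0$, so it is $\Gamma_2$. The media then agree near $0$, contrary to $0\in\partial K$.

**Step 6. Case (III) under assumption (a).** We now know that every point of $E$ is of type (III). Let $\mathcal O$ be the union of the corresponding boxes. In each box, $S$ consists, up to a null set, of the two lenses
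$$
\{f_1<x_N<f_2\}\quad\text{and}\quad\{f_2<x_N<f_1\}.
$$
Medium 1 has the larger material in one lens and the smaller in the other. Let $L\subset\mathcal O$ be the set where it has the larger material.

For $\tau\ge1$ put $u_j=\hat U_j(\tau)$, and
$$
w=u_1-u_2,\qquad \Sigma=\mathcal C_1:\nabla u_1-\mathcal C_2:\nabla u_2,\qquad F=\tau^2(\rho_1u_1-\rho_2u_2).
$$
Solutions of divergence form elasticity systems with $C^{1,\alpha}$ interfaces and piecewise Hölder coefficients are locally Lipschitz when the right side is the divergence of a Hölder field [13]. This applies to $u_j$, since $\rho_ju_j\in L^6_{loc}$. As $w=0$ on $\overline K$, the function $1_Lw$ is also locally Lipschitz in $\mathcal O$.

We have $\nabla\cdot\Sigma=F$, and $\Sigma,F$ vanish in $K$. We claim that
$$
\nabla\cdot(1_L\Sigma)=1_LF\quad\text{in }\mathcal O. \tag{2.3}
$$
Suppose that $L=\{f_1<x_N<f_2\}$ in a given box, and put $h=f_2-f_1$. Multiply a test function by $\theta(h(x')/s)$, where $\theta$ is smooth, $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. The term containing $\theta'$ is at most
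$$
Cs^{-1}\int_{\{s<h<2s\}}h\,dx'\le 2C\,|\{0<h<2s\}|,
$$
which tends to zero with $s$. This proves (2.3).

Choose $0\le\chi\in C_c^\infty(\mathcal O)$ equal to one near $E$. By compactness there is $\eta>0$ such that both $U_j$ vanish on $S$ near $\operatorname{supp}\nabla\chi$ for $t<\eta$. Define the Hermitian forms
$$
a_j(X,Y)=\int_L\chi\big((\mathcal C_j:\nabla X):\nabla\overline Y+\tau^2\rho_jX\cdot\overline Y\big)\,dx .
$$
Test (2.3) with $\chi\overline u_1$, and the equation for $u_2$ with $\chi1_L\overline w$. This gives
$$
a_1(u_1,u_1)-a_2(u_2,u_1)=O(e^{-2\eta\tau}),\qquad a_2(u_2,w)=O(e^{-2\eta\tau}).
$$
As in the usual energy comparison for inclusions [11], these combine to
$$
(a_1-a_2)(u_1,u_1)+a_2(w,w)=O(e^{-2\eta\tau}).
$$
Both terms are nonnegative. By (F2), for $t<\eta$ we have on $L\cap\{\chi>0\}$
$$
U_1=U_2,\qquad(\rho_1-\rho_2)U_1=0,\qquad(\mathcal C_1-\mathcal C_2):\nabla U_1=0 .
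$$
Where $\rho_1>\rho_2$, this gives $U_1=0$. Where $\mathcal C_1-\mathcal C_2$ is definite, the strain vanishes, so $\partial_t^2U_1=0$ and again $U_1=0$.

Interchanging the media gives the same conclusion on the other lenses. Hence $E$ is empty, a contradiction. ∎

### 2.4 Proof of the normal incidence lemma

We first estimate a free wave at complex points. The essential feature is that the exponent is quadratic in the imaginary displacement.

**Lemma 2.9.** *There is a constant $A$, depending only on the material, with the following property. Let $v$ be a free wave in a ball containing $B(x,A)$. Let $|e|=1$ and $0<\varepsilon\le1$, and suppose that $T\ge-\varepsilon$ on $x+[-1,1]e$. Then $\hat v(\tau+1,x+\zeta e)$ extends holomorphically to $|\zeta|<2$, and*
$$
|\hat v(\tau+1,x+iye)|\le C_v\exp\Big((2\varepsilon+Ay^2)\frac{|\tau|^2}{\operatorname{Re}\tau}\Big) \tag{2.4}
$$
*for $\operatorname{Re}\tau>0$ and real $y$ with $|y|\le\operatorname{Re}\tau/(8|\tau|)$.*

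*Proof.* At real points,
$$
|\hat v(\tau+1,\tilde x)|\le C_ve^{-T(\tilde x)\operatorname{Re}\tau}. \tag{2.5}
$$
Introduce $z\in\mathbb C=\mathbb R^2$. The function $e^{(\tau+1)z}\hat v(\tau+1,\tilde x)$ is annihilated by $\Delta_z$ and by $P=\det(\mathcal C[\partial_{\tilde x},\partial_{\tilde x}]-\rho\,\partial_z^2I)$. It is therefore annihilated by the homogeneous elliptic operator $P^*P+\Delta_z^{2N}$, which does not depend on $\tau$.

By analytic regularity and scaling, bounded solutions of this equation on a real ball of a fixed large radius extend to the complex ball of radius $2$, and the extension map is bounded. Using (2.5) and the Lipschitz continuity of $T$, we find that
$$
F(\tau,\zeta)=C_v^{-1}\hat v(\tau+1,x+\zeta e)
$$
is jointly holomorphic. For suitable $C_v$ and $A_1$ it satisfies
$$
|F|\le e^{A_1|\tau|}\quad(|\zeta|\le1),\qquad |F|\le e^{\varepsilon|\tau|}\quad(-1\le\zeta\le1).
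$$

We may assume $y>0$. On the upper unit half-disc define
$$
\tau(\zeta)=\frac{\beta}{\beta/\tau-y-i\zeta},\qquad \beta=\frac{2y|\tau|^2}{\operatorname{Re}\tau}.
$$
Then $\tau(iy)=\tau$. The denominator has real part $y+\operatorname{Im}\zeta$, so $\operatorname{Re}\tau(\zeta)>0$ and $|\tau(\zeta)|\le\beta/y$. Since $|\beta/\tau-y|\le|\beta/\tau|\le1/4$, we also have $|\tau(\zeta)|\le4\beta/3$ on the arc.

The arc has harmonic measure at most $4y/\pi$ at $iy$. Subharmonicity of $\log|F(\tau(\zeta),\zeta)|$ yields
$$
\log|F(\tau,iy)|\le\frac{\varepsilon\beta}{y}+\frac{16}{3\pi}A_1\beta y\le(2\varepsilon+4A_1y^2)\frac{|\tau|^2}{\operatorname{Re}\tau}.\qquad∎
$$

**Proof of Lemma 2.7.** Take $\nu=e_N$ and a unit covector $(\sigma^0,\xi^0)$ whose tangential part is nonzero. After a rotation, $\xi_1\ge k>0$ on a neighbourhood of this covector.

Let $b>0$ be small, and put $\varepsilon=b^3$ and $y=b^{3/2}$. Replacing $v$ by $v(rt,rx)$ does not change $WF_A$ over the origin. For small $r$, the new wave is free in as large a ball as we need. Its arrival time satisfies $T\ge-\varepsilon$ whenever $|x_j|\le2$ for $j<N$ and $|x_N|\le\varepsilon/(2s_+)$.

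Let $Q=[-1,1]^{N-1}\times\{|x_N|\le\varepsilon/(2s_+)\}$, and consider
$$
I=\int_{\mathbb R\times Q}e^{-i\gamma(\sigma t+\xi\cdot x)-\gamma((t-\bar t)^2+|x-\bar x|^2)/2}\,e^{-t}v(t,x)\,dt\,dx .
$$
By the FBI characterization of $WF_A$ [6, Theorem 9.6.3], it suffices to prove that $I$ decays exponentially as $\gamma\to\infty$, uniformly for $(\bar t,\bar x;\sigma,\xi)$ near $(0,0;\sigma^0,\xi^0)$. Representing the Gaussian in $t$ by its Fourier–Laplace integral gives
$$
I=\sqrt{\frac{\gamma}{2\pi}}\int_{\mathbb R}e^{\gamma(b+is)^2/2+\gamma(b+is)\bar t}\,J\big(\gamma(b+is+i\sigma)\big)\,ds,
$$
where
$$
J(\tau)=\int_Qe^{-i\gamma\xi\cdot x-\gamma|x-\bar x|^2/2}\,\hat v(\tau+1,x)\,dx .
$$
By (2.5), $|J|\le Ce^{\varepsilon b\gamma}$. The part $|s|\ge1$ is therefore exponentially small.

For $|s|\le1$ we have $|\tau|\le4\gamma$ and $\operatorname{Re}\tau=b\gamma$. Move the $x_1$ contour down to $[-1,1]-iy$, adding two vertical sides. On the new contour, (2.4) gives $|\hat v|\le C_ve^{Cb^2\gamma}$, with $C$ independent of $b$. On the vertical sides the spatial Gaussian is at most $e^{-\gamma/4}$. For $|\bar t|\le b$, the horizontal side contributes at most
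$$
C_v\exp\big(\gamma(Cb^2-kb^{3/2})\big).
$$
All contributions decay exponentially once $b$ is small enough. ∎

### 2.5 Proof of the reflection lemma

Suppose that (i)–(iv) can be realized along a sequence $\delta\to0$. We shall magnify the waves at the scale $1/\tau$ and obtain a one-dimensional transmission problem. Constants $C$ are independent of $\delta$ and $\tau$, while $C_\delta$ may depend on the configuration. For each $\delta$, the real parameter $\tau$ is chosen last and as large as needed.

**Step 1. Choice of the centre.** After a dilation, $B$ is as large as we need and $[\nabla f]_{C^\alpha}\le1$. Put
$$
h(x)=(f(x')-x_N)_+,\qquad\Lambda=s_++1,\qquad\Theta(x)=|x|^2+\Lambda h(x).
$$
By (ii) and Lemma 2.5, $T\ge-C\delta-s_+h$ in $B_3$.

Let $x_\tau$ maximize $|\hat v(\tau,x)|e^{-\tau\Theta(x)}$ on $\overline B_2$. Since $(0,0)\in\operatorname{supp}v$, (F2) shows that the maximum is at least $e^{-2\delta\tau}$ for arbitrarily large $\tau$. We use only such $\tau$. On the other hand, (2.5) gives
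$$
|\hat v|e^{-\tau\Theta}\le C_\delta e^{\tau(C\delta-|x|^2-h)} .
$$
Therefore
$$
|x_\tau|^2+h(x_\tau)\le C\delta,\qquad M:=|\hat v(\tau,x_\tau)|\ge e^{-2\delta\tau}.
$$

Set $n=(-\nabla f(x_\tau'),1)$ and $l=f(x_\tau')-x_{\tau,N}$. For real $X$ with $|X|\le1$, maximality gives
$$
\frac1\tau\log\frac{|\hat v(\tau,x_\tau+X)|}{M}\le\Theta(x_\tau+X)-\Theta(x_\tau)\le2x_\tau\cdot X+\Phi(X)+C|X|^{1+\alpha}, \tag{2.6}
$$
where $\Phi(X)=\Lambda(l-n\cdot X)_+-\Lambda l_+$.

**Step 2. The incident wave becomes one-dimensional.** Fix $|X|\le\delta$ and a unit vector $e\perp n$. On $x_\tau+X+[-2,2]e$ we have $h\le C\delta$, and hence $T\ge-C\delta$. Lemma 2.9 gives, for large $\tau$,
$$
|\hat v(\tau,x_\tau+X+\zeta e)|\le Me^{C\delta\tau},\qquad|\zeta|\le\sqrt\delta .
$$
On the upper and lower halves of this disc, consider the subharmonic function
$$
\frac1\tau\log\frac{|\hat v(\tau,x_\tau+X+\zeta e)|}{M}-2x_\tau\cdot(X+e\operatorname{Re}\zeta)-\Phi(X).
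$$
It is at most $C\delta$ on the arcs. By (2.6), it is at most $C(|X|^{1+\alpha}+|\zeta|^{1+\alpha})$ on the diameter.

At $\zeta=iy$, the arc has harmonic measure at most $C|y|/\sqrt\delta$, and the Poisson kernel at a point $s$ of the diameter is at most $|y|/(\pi s^2)$. The value at $iy$ is thus at most $C|X|^{1+\alpha}+C\delta^{\alpha/2}|y|$.

Define $V_\delta(Y)=\hat v(\tau,x_\tau+Y/\tau)/M$ and $\ell_\delta=\tau l$. We have shown that, for $|Y|,|y|\le\delta\tau$,
$$
\log|V_\delta(Y+iye)|\le\Lambda(\ell_\delta-n\cdot Y)_+-\Lambda(\ell_\delta)_++C\delta^{\alpha/2}(|Y|+|y|). \tag{2.7}
$$
Each $V_\delta$ solves $\nabla\cdot(\mathcal C_a:\nabla V)=\rho_aV$.

Let $\delta\to0$, with $\delta\tau\to\infty$. Along a subsequence, $V_\delta\to V$ in $C^\infty_{loc}$ and $\ell_\delta\to\ell\in[-\infty,\infty]$. Also $n\to e_N$ and $|V(0)|=1$. By (2.7) and Montel's theorem, the restriction of $V$ to any line orthogonal to $e_N$ extends to a bounded entire function. Hence $V$ depends only on $Y_N$. It is a combination of exponentials $e^{\pm sY_N}$ with $s_-\le s\le s_+$.

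If $\ell=-\infty$, then $V$ is bounded. If $\ell=+\infty$, then $|V|\le e^{-\Lambda Y_N}$. Either alternative forces $V=0$. So $\ell$ is finite, and $V$ is bounded for $Y_N>\ell$.

**Step 3. The reflected waves.** Put
$$
W_{j,\delta}(Y)=(\hat U_j-\hat v)(\tau,x_\tau+Y/\tau)/M .
$$
This function solves the equation of Lemma 2.6 in the rescaled medium $j$. Its sources are supported in the rescaled set $S$, where
$$
G=-(\mathcal C_{b_j}-\mathcal C_a):\nabla V_\delta,\qquad F=(\rho_{b_j}-\rho_a)V_\delta .
$$
Take $r=\delta^{1/4}\tau$. The first inequality in (2.6), together with interior elliptic estimates, gives
$$
|F|+|G|\le C\exp(C\delta^{1/4}|Y|)\quad\text{in }B_r .
$$
By (iii), $\|W_{j,\delta}\|_{L^2(B_r)}\le C_\delta\tau^{N/2}e^{3\delta\tau}$. The last term in Lemma 2.6 is thus at most
$$
C_\delta\tau^{N/2}\exp\big(3\delta\tau-\kappa\delta^{1/4}\tau/2\big),
$$
which is less than one for small $\delta$ and large $\tau$.

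A subsequence therefore converges weakly in $H^1_{loc}$ to some $W_j\in X_\kappa$. The sum $V+W_j$ solves the transmission problem with material $a$ in $Y_N<\ell$ and $b_j$ in $Y_N>\ell$. Uniqueness in $X_\kappa$ and translation invariance show that $W_j$ depends only on $Y_N$.

Since $\kappa<s_-$, the function $V+W_j$ contains only decaying exponentials in $Y_N>\ell$. If $g_j$ is its value at $Y_N=\ell$, its traction there is $-Z_{b_j}(e_N)g_j$.

By (iv), the displacements and tractions agree for $j=1,2$. The invertibility assumption gives $g_1=g_2=0$. Thus $V+W_1$ has zero Cauchy data, and $V=-W_1$ for $Y_N<\ell$. It follows that $V$ contains no exponential growing as $Y_N\to-\infty$. It is also bounded as $Y_N\to+\infty$. Hence $V=0$, contrary to $|V(0)|=1$. ∎

## 3 Determination of the density and the stiffness tensor

### 3.1 Reduction to half-spaces

In this section the incident wave is a pressure wave, $c_p=1$ and $c_s=0$. We put $p=d/v_p$. By $(\Omega,m)$ we mean a medium satisfying (A1) with material $m\ne m_0$ in $\Omega$ and $m_0$ elsewhere. The set $\Omega$ may have several components.

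For a material $m$, consider the homogeneous polynomial
$$
P_m(t,\nu)=\det\big(\mathcal C[tp+\nu,tp+\nu]-\rho t^2I\big),\qquad(t,\nu)\in\mathbb C\times\mathbb C^N .
$$
We call $m$ *generic* if the coefficient of $t^{2N}$ is nonzero and the discriminant $\Delta_m(\nu)$ with respect to $t$ is a nonzero squarefree polynomial. Isotropic materials are not generic in this sense.

**Theorem 3.1.** *(i) The non-generic materials lie in a proper algebraic subset of the space of materials.*

*(ii) Let $m$ be generic and $\Omega\neq\emptyset$. If any medium $(\Omega',m')$ has the same data as $(\Omega,m)$, then $m'=m$.*

**Corollary 3.2.** *In Theorem 3.1(ii) we also have $\Omega'=\Omega$ in each of the following cases:*

*(a) $m$ and $m_0$ are ordered;*

*(b) $m$ and $m_0$ are mismatched, and both boundaries are analytic;*

*(c) both boundaries are connected and analytic.*

To prepare the proof, write
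$$
A=\mathcal C[\nu,\nu],\qquad B=\mathcal C[\nu,p],\qquad Q=\mathcal C[p,p]-\rho I .
$$
The field $fe^{-(p+s\nu)\cdot Y}$ solves $\nabla\cdot(\mathcal C:\nabla u)=\rho u$ exactly when its Cauchy vector $(f,g)$, with $g=(B+sA)f$, satisfies $\mathcal N_m(f,g)=s(f,g)$. Here
$$
\mathcal N_m(f,g)=\big(A^{-1}(g-Bf),\ -Qf-B^\top A^{-1}(g-Bf)\big)
$$
is the Stroh matrix. Its nonzero eigenvalues are the reciprocals of the roots of $P_m$.

At $\nu=d$, the numbers $s+p\cdot d$ are the $N$ slownesses and their negatives. For $\nu$ near $d$, we call the corresponding eigenvalues *forward* and *backward*, respectively. Let $\mathcal F_m$ be the forward spectral subspace of $\mathcal N_m$, and let $\mathcal B$ be the backward spectral subspace of $\mathcal N_{m_0}$. At $\nu=d$ they are $\{g=Z_mf\}$ and $\{g=-Z_{m_0}f\}$. They are therefore complementary near $d$.

The incident wave has Cauchy vector $c^{in}=(d,\mathcal C_0[\nu,p]d)$. Define $c_m(\nu)$ by
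$$
\{c_m(\nu)\}=\mathcal F_m\cap(c^{in}+\mathcal B). \tag{3.1}
$$
This is the Cauchy vector of the total field for reflection from a half-space of material $m$. It is nonzero and analytic in $\nu$, and $c_{m_0}=c^{in}$. Scaling $\nu$ only scales its second component. We write $\equiv$ for equality near $d$.

**Lemma 3.3.** *Let $(\Omega,m)$ and $(\Omega',m')$ have the same data, with $\Omega\ne\emptyset$. Put $h(\nu)=\inf_\Omega x\cdot\nu$ and $h'(\nu)=\inf_{\Omega'}x\cdot\nu$. For unit vectors $\nu$ near $d$,*
$$
c_m=c_{m'}\ \text{ if }h=h',\qquad c_m=c^{in}\ \text{ if }h<h',\qquad c_{m'}=c^{in}\ \text{ if }h'<h .
$$

*Proof.* Let $y$ minimize $x\cdot\nu$ on $\overline\Omega\cup\overline{\Omega'}$. For each medium consider
$$
e^{\tau p\cdot y}u(y+Y/\tau;i\tau)=d\,e^{-p\cdot Y}+W_\tau(Y),\qquad W_\tau\in H^1(\mathbb R^N).
$$
The rescaled scatterer lies in $\{Y\cdot\nu\ge0\}$. There $|e^{-p\cdot Y}|\le e^{|q||Y|}$, where $q=p-(p\cdot\nu)\nu$. For $\nu$ near $d$ we have $|q|<\kappa/2$, so Lemma 2.6 bounds $W_\tau$ in $X_\kappa$.

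As $\tau\to\infty$, the rescaled scatterer tends to the half-space if $y$ is on its boundary, and to the empty set otherwise. A weak limit of $W_\tau$ solves the corresponding flat problem. By uniqueness in $X_\kappa$, it is $e^{-q\cdot Y}$ times a function of $Y\cdot\nu$.

Since $\kappa<s_-/2$, the limiting total field has only forward modes in $Y\cdot\nu>0$, and the scattered field has only backward modes in $Y\cdot\nu<0$. Its Cauchy vector is therefore given by (3.1), with $m_0$ in place of $m$ when the limit is empty. The two limits agree in $Y\cdot\nu<0$ by Lemma 2.4. ∎

The next two lemmas, and part (i) of the theorem, are proved in Section 3.2.

**Lemma 3.4.** *If $c_{m'}\equiv c^{in}$, then $\rho'=\rho_0$ and $(\mathcal C'-\mathcal C_0):(d\otimes d)=0$.*

**Lemma 3.5.** *If $m$ is generic, $m'$ is any material and $c_m\equiv c_{m'}$, then $m=m'$.*

**Proof of Theorem 3.1(ii).** By analyticity, one of the three identities in Lemma 3.3 holds identically. The identity $c_m\equiv c^{in}$ is excluded by Lemma 3.5, since $m\ne m_0$.

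If $c_{m'}\equiv c^{in}$, then Lemma 3.4 shows that $u^{in}$ is the total field of $(\Omega',m')$. We may then replace $\Omega'$ by the empty set, and Lemma 3.3 gives the excluded identity $c_m\equiv c^{in}$. Hence $c_m\equiv c_{m'}$, and $m=m'$. ∎

**Proof of Corollary 3.2.** Cases (a) and (b) follow from Theorem 2.2.

For (c), Lemma 3.3 and $c_m\not\equiv c^{in}$ give $h=h'$ near $d$. By concavity and Sard's theorem, there is a nearby direction at which $h$ is differentiable and which is a regular value of both inward Gauss maps. Near this direction, $\nabla h$ is a local inverse of both Gauss maps. The boundaries thus share an open piece, and coincide by analyticity. ∎

### 3.2 Algebraic properties of the reflection data

Let $\mathbb K=\mathbb C(\nu)$ be the field of rational functions. The Stroh matrices and $c^{in}$ have entries in $\mathbb K$.

**Proof of Lemma 3.4.** Let $G$ be an irreducible factor of $\det(\mathcal C'[\xi,\xi]-\rho'I)$. On every real line through the origin, $G$ has $\deg G$ real nonzero roots. The number of positive roots is independent of the direction, by continuity. Reversing the direction shows that half of the roots are negative.

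For $s\ne0$, the substitution $\xi=p+s\nu$ is an invertible change of variables. Hence the irreducible factors of the characteristic polynomial of $\mathcal N_{m'}$ over $\mathbb K$, other than $s$, are the polynomials $G(p+s\nu)$ with powers of $s$ removed. Each of them has a backward root.

Since $c^{in}\in\mathcal F_{m'}$, its minimal polynomial with respect to $\mathcal N_{m'}$ over $\mathbb K$ has only forward roots. It is therefore a power of $s$.

The matrix $\mathcal N_{m'}$ is symmetric for the bilinear form $f\cdot\tilde g+g\cdot\tilde f$. This form is positive definite on the real vectors of $\mathcal F_{m'}$ at $\nu=d$, and hence for real $\nu$ near $d$. So $\mathcal N_{m'}$ is diagonalizable on $\mathcal F_{m'}$, and $\mathcal N_{m'}c^{in}=0$. This says that $\mathcal C'[\nu,p]d=\mathcal C_0[\nu,p]d$ for all $\nu$, and that $Q'd=0$. Both assertions follow. ∎

**Proof of Lemma 3.5.**

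**Step 1. The Galois group.** The polynomial $P_m$ is irreducible. Otherwise the square of the resultant of two factors, which is zero or homogeneous of positive degree, would divide $\Delta_m$.

Its monodromy group is generated by loops around the components of $\{\Delta_m=0\}$. These act as transpositions, because $\Delta_m$ is squarefree. A transitive group generated by transpositions is the full symmetric group. Thus the splitting field $\mathbb K_1$ of $P_m$ has Galois group $S_{2N}$.

The background eigenvalues are $0$, $-2p\cdot\nu/(\nu\cdot\nu)$, and two shear roots of multiplicity $N-1$. The shear roots generate $\mathbb K_0=\mathbb K(\sqrt D)$, where
$$
D=(p\cdot\nu)^2+(v_s^{-2}-v_p^{-2})\,\nu\cdot\nu .
$$
This nondegenerate quadratic form is not a square. The only quadratic subfield of $\mathbb K_1$ is $\mathbb K(\sqrt{\Delta_m})$. It differs from $\mathbb K_0$, since $\Delta_m$ is squarefree of degree $2N(2N-1)>2$. Hence
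$$
\operatorname{Gal}(\mathbb K_0\mathbb K_1/\mathbb K)=S_{2N}\times\mathbb Z_2 .
$$

**Step 2. Comparison of the two sets of roots.** Realize all eigenvalues as analytic functions on a small open set near $d$. Let $\mathbb K_2$ be generated by the eigenvalues of $\mathcal N_{m'}$. Put
$$
\mathbb L=\mathbb K_0\mathbb K_1\mathbb K_2,\qquad \mathcal G=\operatorname{Gal}(\mathbb L/\mathbb K_0),\qquad c=c_m=c_{m'}.
$$
Let $x_1,\dots,x_{2N}$ be the coordinates on $\mathbb L^{2N}$ in an eigenbasis of $\mathcal N_m$, and let $I$ be the set of forward indices. The support $\{j:x_j(c)\ne0\}$ is a nonempty subset of $I$.

By (3.1), the stabilizer of $I$ in $\mathcal G$ fixes $c$. Since it acts transitively on $I$, the support is all of $I$. Consequently, the stabilizers of $c$ and $I$ coincide.

The normal subgroup $\operatorname{Gal}(\mathbb L/\mathbb K_0\mathbb K_2)$ fixes $c=c_{m'}$, so it preserves $I$. Every nontrivial normal subgroup of $S_{2N}$ is transitive. This subgroup therefore acts trivially on $\mathbb K_1$, and $\mathbb L=\mathbb K_0\mathbb K_2$.

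Comparing degrees gives $\mathbb L=\mathbb K_0\mathbb K_1$. It also shows that $\mathcal N_{m'}$ has $2N$ distinct eigenvalues, on which $\mathcal G$ acts as the full symmetric group. None of them is zero, so $Q'$ is invertible. Define $x'_j$ and $I'$ for $m'$ as above. Then $c$ has primed support $I'$, and $I$ and $I'$ have the same stabilizer.

The two actions of $\mathcal G$ differ by an automorphism of $S_{2N}$, and we claim it is inner. An outer automorphism exists only for $S_6$, and it sends a transposition to an involution without fixed points. Such an involution cannot preserve the three-element set $I'$, whereas the image of a transposition within $I$ must preserve it. We may thus number the eigenvalues so that the actions agree. Then $I'=I$ or $I'=I^c$.

**Step 3. The eigenvectors agree.** Let $\mathcal H=\mathbb Lc^{in}\oplus\mathcal B$. This space has dimension $N+1$ and is preserved by $\mathcal G$. For each set $J$ of $N$ indices, there is a conjugate $c_J\in\mathcal H$ of $c$ with support $J$. By (3.1), it spans
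$$
\mathcal H\cap\{x_j=0\text{ for all }j\notin J\}.
$$
It follows that any $N+1$ of the $x_j$ are independent on $\mathcal H$, and that the dual basis consists of multiples of vectors $c_J$.

Choosing $N+1$ indices different from $1$, we see that the vectors $c_J$ with $1\in J$ span $\mathcal H$. If $I'=I^c$, then $x_1'$ annihilates all of them but does not annihilate the other $c_J$. This is impossible, so $I'=I$.

The space $\mathcal H\cap\ker x_j$ is spanned by vectors $c_J$ with $j\notin J$. Hence $x'_j$ is a multiple of $x_j$ on $\mathcal H$.

Let $\iota$ be the automorphism which fixes $\mathbb K_1$ and changes the sign of $\sqrt D$. It is central, so it also fixes all primed eigenvalues. Thus $x_j'$ is a multiple of $x_j$ on $\iota\mathcal H$ too.

Both spaces contain $c^{in}$. The support of $c^{in}$ is nonempty and $\mathcal G$-invariant, so $x_j(c^{in})\ne0$, and the two multipliers are equal. Finally, $\iota$ interchanges the two shear eigenspaces of the background, so $\mathcal H+\iota\mathcal H=\mathbb L^{2N}$. Therefore $\mathcal N_m$ and $\mathcal N_{m'}$ have the same eigenvectors, and they commute.

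**Step 4. Recovery of the constants.** The inverse
$$
X=\mathcal N_m^{-1}=\begin{pmatrix}-Q^{-1}B^\top&-Q^{-1}\\ A-BQ^{-1}B^\top&-BQ^{-1}\end{pmatrix}
$$
is polynomial in $\nu$, and so is $X'=\mathcal N_{m'}^{-1}$. Since $X$ has simple eigenvalues, $X'=\sum_{k<2N}a_kX^k$ with unique $a_k\in\mathbb K$.

The matrix $X'$ is integral over $\mathbb C[\nu]$. The ring $\mathbb C[\nu][X]\cong\mathbb C[\nu,t]/(P_m)$ is integrally closed, because its discriminant is squarefree. Hence all $a_k$ are polynomials.

Under $\nu\mapsto r\nu$, both matrices are multiplied by $r$ and conjugated by $\operatorname{diag}(I,rI)$. So $a_k$ is homogeneous of degree $1-k$, and
$$
X'=aX+(\ell\cdot\nu)I
$$
for a constant $a$ and a constant vector $\ell$.

The right-hand blocks give $Q'^{-1}=aQ^{-1}$ and $B'=B-(\ell\cdot\nu)Q'$. By the minor symmetry, the coefficient of $\nu_j$ in $B_{ik}$ is symmetric in $i,j$, and likewise for $B'$. Thus $\ell_jQ'_{ik}=\ell_iQ'_{jk}$. Since $Q'$ has rank $N\ge2$, we get $\ell=0$ and $B'=B$.

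The lower left block now gives $A'=aA$. At $\nu=p$ we have $A=B=B'=A'$, so $a=1$. The tensor $\mathcal C'-\mathcal C$ is therefore antisymmetric in $j,l$. It is also symmetric in $i,j$, so it vanishes. Finally, $Q'=Q$ gives $\rho'=\rho$. ∎

**Proof of Theorem 3.1(i).** Genericity is a Zariski open condition, and the real materials are Zariski dense among complex ones. It suffices to find one complex example.

Take $\rho=1$ and restrict $\xi$ to the plane spanned by $e_1,e_2$. For complex $\xi\ne0$, the map $\mathcal C\mapsto\mathcal C[\xi,\xi]$ is onto the symmetric matrices, because $a\mapsto a\otimes\xi+\xi\otimes a$ is injective. By parametric transversality, for almost every $\mathcal C$ the map
$$
(\xi,t)\mapsto\mathcal C[\xi,\xi]-t^2I,\qquad\xi\ne0,
$$
is transverse to all rank strata. The strata of corank at least two have codimension at least three. Their preimages are discrete and conic, and hence empty. It follows that the determinant defines a smooth projective plane curve of degree $2N$.

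Choose an affine point $\tilde p$ with $\tilde p\cdot\tilde p\ne0$ that lies neither on this curve nor on any of its finitely many bitangents and inflectional tangents. Projection from $\tilde p$ has simple ramification and distinct branch points. With $\tilde p$ in place of $p$, the leading coefficient of $P_m$ is thus nonzero, and the restriction of $\Delta_m$ to the plane is nonzero and squarefree. Since $\Delta_m$ is homogeneous, it is itself squarefree. A complex rotation and a rescaling of $\mathcal C$ carry $\tilde p$ to $p$. ∎
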